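# Lexico-minimum replica placement is fixed-parameter tractable on all multitrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mills, Chandrasekaran and Mittal showed that a lexicographically optimal placement of $\rho$ replicas in an $n$-vertex multitree with $k$ roots can be found in time $O(n^2\rho^{2k+3})$, provided the multitree is *untangled*. We prove fixed-parameter tractability without this hypothesis. On every multitree, a randomized algorithm finds an optimal placement in time $(\rho^k n+8^{k\rho})(k\rho\log n)^{O(1)}$, and a deterministic one does so in time $(k\rho)^{O(k\rho)}n^{1+o(1)}$. Under the Exponential Time Hypothesis, the exponent $k\rho$ is optimal up to an absolute constant for every $k\ge3$. Both algorithms handle arbitrary nondecreasing convex costs, written in binary, on $k$ trees with a common leaf set. We also observe that the two-root case, which was left open, is polynomial.

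## 1. Introduction

A *multitree* is a directed acyclic graph in which the vertices reachable from any one vertex induce an arborescence. Its *roots* and *leaves* are its vertices of in-degree zero and out-degree zero, respectively. A *$k$-multitree* has $k$ roots. Let $n$ be the number of vertices and $L$ the set of leaves.

A *placement* is a set $P\subseteq L$ of a given size $\rho$. The *failure number* $f(v,P)$ is the number of elements of $P$ reachable from $v$. Let $\nu_j(P)$ be the number of vertices with failure number $j$. The problem LSP asks for a placement that lexicographically minimizes
$$(\nu_\rho(P),\nu_{\rho-1}(P),\dots,\nu_0(P)).$$

### Previous results

Mills, Chandrasekaran and Mittal solved the case $k=1$ in time $O(n+\rho\log\rho)$ [2]. In [1] they proved NP-hardness for $k=3$ and left $k=2$ open.

The main theorem of [1] concerns *untangled* multitrees, which satisfy a laminarity condition on the vertices of in-degree at least two. It solves LSP on this class in time $O(n^2\rho^{2k+3})$. Their finer bound is $O(n\rho^{2k+3})$ plus a decomposition step that is roughly quadratic in the worst case. I know of no later improvement, and of no previous bound for general multitrees better than the $n^{O(\rho)}$ of exhaustive search.

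The closest general results do not cover the problem.

- Representative families solve the intersection of $k$ linear matroids with solution size $\rho$ in time $2^{O(k\rho)}n^{O(1)}$ [3, 4]. There are also recent kernels for laminar and other matroids [5]. These results concern objectives that are additive over the chosen elements, and the LSP objective is not additive.
- Determinantal sieving [6] handles weights in pseudo-polynomial time. Its authors identify logarithmic dependence on the weights as an obstacle for algebraic methods. The natural weights encoding LSP have size $n^{\Theta(\rho)}$, so pseudo-polynomial time gains nothing here.

### New results

**Theorem 1.** LSP on arbitrary $k$-multitrees can be solved by a randomized algorithm, with error probability at most $1/(3n)$, in time
$$(\rho^k n+8^{k\rho})\cdot(k\rho\log n)^{O(1)}.$$

**Theorem 2.** LSP on arbitrary $k$-multitrees can be solved deterministically in time $(k\rho)^{O(k\rho)}n^{1+o(1)}$ and polynomial space.

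**Theorem 3.** Assume the Exponential Time Hypothesis (ETH) for bounded-error algorithms. There is a constant $\gamma>0$ such that, for every fixed $k\ge3$, LSP on $k$-multitrees cannot be solved in time $2^{\gamma k\rho}n^{O(1)}$. This holds even if the exponent of $n$ may depend on $k$.

**Proposition 4.** LSP on $2$-multitrees can be solved deterministically in time $O(\rho^2n\log n)$.

Theorems 1 and 2 remove the structural hypothesis from the fixed-parameter theorem of [1], with near-linear dependence on $n$. On untangled instances with large $\rho$, the bound of [1] can still be the smaller one. By Theorem 3, a bound of that form cannot hold for all multitrees unless ETH fails.

Proposition 4 uses only standard tools once the objective is written as a convex cost. Compare valuated matroid intersection [7] and committee selection under two laminar families [8].

### Method

We use heavy paths [9] to turn each tree into a network of logarithmic depth, in which the cost of a placement is the least weight of a system of disjoint paths. This already yields Theorem 2.

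For Theorem 1 we encode these path systems by determinants. Three ingredients are borrowed:

- the rank bound underlying representative families [3, 4];
- layer-by-layer basis computation, as in Raz and Shpilka [10];
- bit scaling with truncation, used for symbolic determinants by Hirai and Ikeda [11].

The new step consists of Lemmas 10 and 11. The first shows that the near-optimal solutions at each scale form a matrix of low rank. The second shows that a column basis of that matrix can be reused at the next scale. Together they let us process all the bits of the weights without the rank growing from one scale to the next.

## 2. Convex costs on trees

We write $[a]=\{1,\dots,a\}$ and work on a word RAM. We solve the following more general problem.

**Convex Tree Selection (CTS).** The input consists of rooted trees $T_1,\dots,T_k$, each with at most $n$ nodes and with leaves identified with $L$, and an integer $1\le\rho\le|L|$. Each node $v$ of each tree has integer increments
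$$0\le\delta_v(1)\le\dots\le\delta_v(\rho)<2^B.$$
Let $L_v$ be the set of leaves below $v$, where a leaf counts as below itself. Find $P\subseteq L$ with $|P|=\rho$ minimizing
$$c(P)=\sum_{i=1}^k c_{T_i}(P),\qquad c_T(P)=\sum_{v\in T}\ \sum_{a=1}^{|P\cap L_v|}\delta_v(a).$$

The notation $\tilde O$ hides a polynomial of absolute degree in $k,\rho,B$ and $\log n$. Put $h=\lfloor\log_2|L|\rfloor+1$.

**Theorem 5.** CTS can be solved

(a) deterministically in time $\tilde O\big((4\rho h^2)^{k\rho}n\big)$ and polynomial space;

(b) with error probability at most $1/(3n)$ in time $\tilde O(\rho^kn+8^{k\rho})$.

**Lemma 6.** LSP on a $k$-multitree reduces in time $\tilde O(n)$ to CTS with $k$ trees of at most $n+1$ nodes each and $B=O(\rho\log n)$.

*Proof.* To form $T_i$, create a new top node. Attach to it the arborescence below the $i$-th root, and also every leaf not reachable from that root.

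Every vertex of the multitree is reachable from a root, so it has a copy in one of these arborescences. Choose one such copy and give it the increments $\delta(a)=N^a-N^{a-1}$, where $N=n+1$. Give all other nodes zero increments. Then
$$c(P)+n=\sum_vN^{f(v,P)}=\sum_{j=0}^\rho\nu_j(P)N^j.$$
Since $0\le\nu_j(P)<N$, comparing these numbers is the same as comparing the vectors lexicographically. ∎

Theorem 1 follows from Lemma 6 and Theorem 5(b).

Theorem 2 follows from Lemma 6 and Theorem 5(a). Indeed, if $h\le(k\rho)^2$ then $h^{k\rho}\le(k\rho)^{2k\rho}$, and otherwise $h^{k\rho}\le h^{\sqrt h}=n^{o(1)}$.

*Proof of Proposition 4.* Build the two trees of Lemma 6. Direct $T_1$ away from its root and $T_2$ towards its root. Join the copy of each leaf in $T_1$ to its copy in $T_2$ by an arc of capacity one. Charge $\delta_v(a)$ for the $a$-th unit of flow through node $v$.

Integral flows of value $\rho$ between the two roots correspond to placements, with the same cost. The costs are convex, so the successive shortest path algorithm finds an optimal flow with $\rho$ runs of Dijkstra's algorithm on $O(n)$ arcs [12, Ch. 14]. This takes $O(\rho n\log n)$ additions and comparisons of numbers occupying $O(\rho)$ words. ∎

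## 3. A network of logarithmic depth

Fix one tree $T$. Every non-leaf node selects a child with the most leaves below it. The selected edges partition the nodes into *heavy paths*. An unselected child has at most half as many leaves as its parent. Hence the path from the root to a leaf $e$ meets at most $h$ heavy paths. Call them $H_0(e),H_1(e),\dots$ in order.

Extend this sequence to $H_0(e),\dots,H_h(e)$ with new, empty paths that belong to $e$ alone. Call all these paths *tracks*. We say that $H_\ell(e)$ has *level* $\ell$ and that $e$ *uses* it. The tracks form a tree in which $H_\ell(e)$ is the parent of $H_{\ell+1}(e)$. There is one track of level $0$, and each track of level $h$ has exactly one user.

Let $Q_\ell(e)$ be the set of nodes $v$ on $H_\ell(e)$ with $e\in L_v$. It is an initial segment of $H_\ell(e)$. For $\ell<h$ it is determined by the track $H=H_{\ell+1}(e)$. Indeed, if $H$ is a heavy path, the segment ends at the parent of its top node, and otherwise $H$ determines $e$. We may therefore write $Q(H)=Q_\ell(e)$.

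The *network of $T$* is defined as follows.

- A track $H$ of level less than $h$ has vertices $(H,1),\dots,(H,\rho)$, called its *lanes*. A track of level $h$ has only lane $1$.
- If $H^-$ is the parent of $H$, there is an arc from every lane $(H^-,a)$ to every lane of $H$. Its weight is $\sum_{v\in Q(H)}\delta_v(a)$.
- The *sources* are the $\rho$ lanes at level $0$. The *sink* of $e$ is $(H_h(e),1)$.

There are at most $|L|h\rho^2$ arcs, each of weight less than $n2^B$. Using prefix sums along heavy paths, the network can be built in time $\tilde O(n)$.

A *linkage* of a placement $P$ is a system of $\rho$ vertex-disjoint paths from the sources to the sinks of $P$. Equivalently, it assigns distinct lanes, on each track, to that track's users in $P$. It has exactly $\rho h$ arcs.

A linkage is *sorted* if, on each track of each level $\ell$, the users $e\in P$ receive lanes $1,2,\dots$ in order of nonincreasing $|Q_\ell(e)|$. Every placement has a sorted linkage.

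**Lemma 7.** Every linkage of $P$ has weight at least $c_T(P)$. Every sorted linkage has weight exactly $c_T(P)$.

*Proof.* Let $a(e,v)$ be the lane of $e$ on the heavy path containing $v$. The weight of the linkage is
$$\sum_{v\in T}\ \sum_{e\in P\cap L_v}\delta_v(a(e,v)).$$
For fixed $v$ the lanes $a(e,v)$ are distinct. Since $\delta_v$ is nondecreasing, the inner sum is at least $\sum_{a\le|P\cap L_v|}\delta_v(a)$.

In a sorted linkage, the users whose initial segment contains $v$ come first. They occupy exactly the lanes $1,\dots,|P\cap L_v|$, so equality holds. ∎

## 4. The deterministic algorithm

We prove Theorem 5(a). First consider one tree.

A track has at most $|L|<2^h$ children. Give them distinct $h$-bit names, so that children $H$ with larger $|Q(H)|$ have lexicographically smaller names. The *code* of a leaf $e$ is the concatenation of the names of $H_1(e),\dots,H_h(e)$. Two leaves use the same track of level $\ell$ exactly when their codes agree in the first $\ell h$ positions. In particular, different leaves have different codes.

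A *pattern* is an ordered full binary tree with the following labels.

- Its $\rho$ leaves, called *slots*, are labelled bijectively by $[\rho]$.
- Its internal nodes are labelled by positions in $[h^2]$, strictly increasing away from the root.

There are at most $4^\rho\rho!\,(h^2)^\rho\le(4\rho h^2)^\rho$ patterns.

Given $e\in L$, walk down from the root of the pattern. At each node, go left if the indicated bit of the code of $e$ is $0$, and right otherwise. We say that $e$ *fits* the slot reached.

For $0\le\ell\le h$, write $j\sim_\ell j'$ if $j=j'$ or if the lowest common ancestor of slots $j,j'$ has position greater than $\ell h$. This is an equivalence relation because positions increase downwards. Let $a_\ell(j)$ be the rank of $j$ in its class, counted from left to right. Note that $a_h(j)=1$.

If $e$ fits slot $j$, its *prescribed path* is
$$(H_0(e),a_0(j)),\ \dots,\ (H_h(e),a_h(j)).$$

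**Claim A.** If $e_j$ fits slot $j$ for every $j$, then the $e_j$ are distinct and their prescribed paths form a linkage.

*Proof.* For $j\ne j'$, the codes of $e_j$ and $e_{j'}$ differ at the position labelling the lowest common ancestor of the two slots. So the leaves are distinct. If they use the same track of level $\ell$, that position exceeds $\ell h$. Then $j\sim_\ell j'$, and hence $a_\ell(j)\ne a_\ell(j')$. ∎

**Claim B.** For any distinct $e_1,\dots,e_\rho$, there is a pattern in which each $e_j$ fits slot $j$ and the prescribed paths form a sorted linkage.

*Proof.* Take the compressed binary trie of the codes. That is, split the codes at the first position where they do not all agree, and recurse on both parts.

In this pattern, $j\sim_\ell j'$ holds exactly when $H_\ell(e_j)=H_\ell(e_{j'})$. The left-to-right order is the lexicographic order of the codes. Within a class of level $\ell<h$, it therefore sorts by the name of $H_{\ell+1}(e_j)$, and hence by nonincreasing $|Q_\ell(e_j)|$. ∎

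The algorithm enumerates all choices of one pattern per tree. For each slot $j$ it considers the leaves that fit $j$ in all $k$ patterns. Among these it picks one whose $k$ prescribed paths have least total weight. If some slot has no such leaf, it discards this choice of patterns. It returns the selection of least total weight.

By Claim A and Lemma 7, each selection is a placement whose cost is at most its total weight. By Claim B and Lemma 7, applied to an optimal placement, some choice of patterns yields total weight at most the optimal cost. So the output is optimal.

Each choice of patterns takes time $\tilde O(n)$, and the enumeration uses polynomial space. This proves Theorem 5(a). ∎

## 5. The single-exponential algorithm

We prove Theorem 5(b). We first give an exact algorithm over a field of rational functions, and then simulate it at a random point.

### 5.1 The generating polynomial

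Take the disjoint union of the $k$ networks. For each arc $\alpha$, let $w(\alpha)$ be its weight and $z_\alpha$ a variable. Put
$$F=\mathbb F_2(z),\qquad d=k\rho h,\qquad W_p=\binom\rho p^k\le2^{k\rho}.$$

Define $u_i(e)\in\mathbb F_2[z]^\rho$ as follows. Its $a$-th entry is the sum, over all paths in network $i$ from source $a$ to the sink of $e$, of the product of the variables on the path. For $x=(x_1,\dots,x_\rho)\in L^\rho$ put
$$C(x)=\prod_{i=1}^k\det\big(u_i(x_1),\dots,u_i(x_\rho)\big).$$

If $x$ has a repeated entry, then $C(x)=0$. Otherwise we use the Lindström–Gessel–Viennot lemma [13]: in an acyclic network, the determinant of the source-to-sink path matrix is the signed sum over vertex-disjoint path systems. Signs vanish in characteristic two. Thus $C(x)$ has one monomial for each choice of a linkage of $\{x_1,\dots,x_\rho\}$ in each network.

These monomials have degree $d$. They are distinct, since a linkage is determined by its arcs. Extend $w$ additively to monomials. By Lemma 7,
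$$\min\{w(\mu):\mu\text{ occurs in }C(x)\}=c(\{x_1,\dots,x_\rho\}).\tag{1}$$

A *table* is a map $A:L^\rho\to\mathbb F_2[z]$ that is invariant under permutations of its arguments. For example, $C$ is a table. For $0\le p\le\rho$, let $A^{[p]}$ be the matrix with entries $A(x,y)$, where $x\in L^p$ and $y\in L^{\rho-p}$. These matrices are never written out in full.

Let $I=(I_1,\dots,I_k)$ be a tuple of $p$-subsets of $[\rho]$, and let $\bar I$ be the tuple of their complements. For $x\in L^p$, let $\Psi_I(x)$ be the product over $i$ of the minor of $(u_i(x_1),\dots,u_i(x_p))$ on the rows $I_i$. Laplace expansion gives
$$C(x,y)=\sum_I\Psi_I(x)\Psi_{\bar I}(y).\tag{2}$$
This sum has $W_p$ terms.

### 5.2 Frames

A *frame* of a table $A$ is a sequence of sets $\mathcal R_p\subseteq L^p$, for $0\le p\le\rho$, such that the rows indexed by $\mathcal R_p$ span the row space of $A^{[p]}$ over $F$. By symmetry, the columns indexed by $\mathcal R_{\rho-p}$ then span its column space.

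A *test* for $A$ is a sequence of maps $\tau_p:L^p\to\mathbb F_2[z]^{r_p}$, for $1\le p\le\rho$, such that for all coefficients $\lambda_x\in F$,
$$\sum_x\lambda_x\tau_p(x)=0\quad\Longrightarrow\quad\sum_x\lambda_xA(x,y)=0\ \text{ for all }y\in L^{\rho-p}.$$
By (2), the vectors $(\Psi_I(x))_I$ form a test for $C$, with $r_p=W_p$.

The *sweep* of a test computes the following sets.

- $\mathcal S_0$ consists of the empty tuple.
- $\mathcal S_1\subseteq L$ indexes a basis of the span of $\tau_1(L)$.
- For $p\ge2$, the set $\mathcal S_p\subseteq\mathcal S_{p-1}\times\mathcal S_1$ indexes a basis of the span of $\tau_p(\mathcal S_{p-1}\times\mathcal S_1)$.

Here and below, bases are chosen greedily in a fixed order: a vector is kept if it is not in the span of the earlier ones.

**Lemma 8.** If $\tau$ is a test for $A$, then its sweep is a frame of $A$, and $|\mathcal S_p|\le r_p$ for $p\ge1$.

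*Proof.* The size bound is immediate, as is the spanning property for $p\le1$. Let $p\ge2$, $x\in L^{p-1}$ and $e\in L$. By induction,
$$A(x,\cdot)=\sum_{x'\in\mathcal S_{p-1}}\lambda_{x'}A(x',\cdot),\qquad A(e,\cdot)=\sum_{e'\in\mathcal S_1}\kappa_{e'}A(e',\cdot).$$
Using the symmetry of $A$, we obtain
$$A(x,e,\cdot)=\sum_{x',e'}\lambda_{x'}\kappa_{e'}A(x',e',\cdot).$$
Each $\tau_p(x',e')$ is a linear combination of the vectors $\tau_p(\mathcal S_p)$. By the definition of a test, the same relation holds among the corresponding rows of $A^{[p]}$. ∎

### 5.3 Scaling

Let $b=B+\lceil\log_2n\rceil+1$. For $0\le s\le b$, put $w_s(\alpha)=\lfloor w(\alpha)/2^s\rfloor$ and extend $w_s$ additively to monomials. Let $m_s$ be the least $w_s$-weight of a monomial occurring in any $C(x)$. Define the table
$$A_s(x)=\text{the sum of the monomials }\mu\text{ of }C(x)\text{ with }w_s(\mu)\le m_s+d.$$
Since $w_b=0$, we have $m_b=0$ and $A_b=C$. By (1), $m_0$ is the optimal cost.

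**Lemma 9.** Let $1\le s\le b$.

(i) $2m_s\le m_{s-1}\le2m_s+d$.

(ii) Every monomial of $A_{s-1}(x)$ occurs in $A_s(x)$.

(iii) Every monomial $\mu$ of $A_s(x)$ satisfies $2m_s\le w_{s-1}(\mu)\le2m_s+3d$.

*Proof.* A monomial $\mu$ of degree $d$ satisfies
$$2w_s(\mu)\le w_{s-1}(\mu)\le2w_s(\mu)+d.$$
This gives (i) and (iii). If $w_{s-1}(\mu)\le m_{s-1}+d$, then $2w_s(\mu)\le2m_s+2d$ by (i). This gives (ii). ∎

Let $t$ be a new variable, and let $\sigma_s$ be the substitution $z_\alpha\mapsto t^{w_s(\alpha)}z_\alpha$. It is injective on $\mathbb F_2[z]$, since setting $t=1$ undoes it. It therefore extends to a field embedding $\sigma_s:F\to F(t)$.

**Lemma 10 (truncation keeps the rank small).** For all $s$ and $p$, the rank of $A_s^{[p]}$ over $F$ is at most $(d+1)W_p$.

*Proof.* The matrix $M=t^{-m_s}\sigma_s(C^{[p]})$ has entries in $F[t]$. Applying $\sigma_s$ to (2) shows that its rank over $F(t)$ is at most $W_p$.

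Since $F[t]$ is a principal ideal domain, the $F[t]$-module generated by the rows of $M$ is free. Its rank equals the rank of $M$ over $F(t)$. So it has a basis $v_1,\dots,v_l$ of polynomial vectors, with $l\le W_p$.

Let $\pi:F[t]\to F$ send a polynomial to the sum of its coefficients of $t^0,\dots,t^d$. This map is $F$-linear and vanishes on multiples of $t^{d+1}$. Applied entrywise, it sends $M$ to $A_s^{[p]}$. Hence every row of $A_s^{[p]}$ lies in the $F$-span of the vectors $\pi(t^jv_i)$ with $0\le j\le d$ and $1\le i\le l$. ∎

Now fix $s\ge1$. For $0\le j\le3d$, let $G_j(x)$ be the sum of the monomials of $A_s(x)$ that have $w_{s-1}$-weight $2m_s+j$. Each $G_j$ is a table. By Lemma 9(iii),
$$\sigma_{s-1}(A_s)=t^{2m_s}\sum_{j=0}^{3d}t^jG_j.\tag{3}$$
Let $j_0$ be the least index for which $G_{j_0}$ is not identically zero. By Lemma 9(i) and (ii), we have $j_0\le d$ and
$$m_{s-1}=2m_s+j_0,\qquad A_{s-1}=G_{j_0}+\dots+G_{j_0+d}.\tag{4}$$

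**Lemma 11 (a frame gives a test for the next scale).** Let $\mathcal R$ be a frame of $A_s$. Then
$$\tau_p(x)=\big(G_j(x,y)\big)_{0\le j\le3d,\ y\in\mathcal R_{\rho-p}}$$
is a test for every $G_j$, and hence also for $A_{s-1}$.

*Proof.* Suppose that $\sum_x\lambda_x\tau_p(x)=0$ with $\lambda_x\in F$. By (3),
$$\sum_x\lambda_x\,\sigma_{s-1}(A_s(x,y'))=0\qquad\text{for all }y'\in\mathcal R_{\rho-p}.\tag{5}$$

Fix any $y\in L^{\rho-p}$. Since $\mathcal R$ is a frame, there are $\kappa_{y'}\in F$ such that
$$A_s(x,y)=\sum_{y'\in\mathcal R_{\rho-p}}\kappa_{y'}A_s(x,y')\qquad\text{for all }x\in L^p.$$
Apply $\sigma_{s-1}$ to this identity, multiply by $\lambda_x$, and sum over $x$. The right side vanishes by (5). By (3), we obtain
$$\sum_jt^j\sum_x\lambda_xG_j(x,y)=0.$$
The inner sums lie in $F$, so each of them is zero. The statement for $A_{s-1}$ follows from (4). ∎

### 5.4 The algorithm over $F$

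We maintain the number $m_s$ and a frame $\mathcal R$ of $A_s$ with $|\mathcal R_p|\le(d+1)W_p$ for all $p$. Initially $s=b$ and $m_b=0$, and the frame is the sweep of the test $\Psi$.

For $s=b,b-1,\dots,1$, perform the following phase.

1. Compute the sweep $\mathcal S$ of the test in Lemma 11.
2. Find the least $j$ such that $G_j(x)\ne0$ for some $x\in\mathcal S_\rho$, and the first such $x$. Put $m_{s-1}=2m_s+j$. If $s=1$, output the set of entries of $x$ and stop.
3. For each $p$, replace $\mathcal R_p$ by the index set of a row basis of the matrix
$$\big(A_{s-1}(x,y)\big)_{x\in\mathcal S_p,\ y\in\mathcal S_{\rho-p}}.$$

**Correctness.** By Lemmas 8 and 11, $\mathcal S$ is a frame of every $G_j$ and of $A_{s-1}$. In particular, $G_j$ is identically zero exactly when it vanishes on $\mathcal S_\rho$. So step 2 finds $j_0$, and by (4) it computes $m_{s-1}$ correctly.

In step 3, the columns indexed by $\mathcal S_{\rho-p}$ span all columns of $A_{s-1}^{[p]}$. Every linear relation among the rows of the submatrix therefore holds for the full rows. The rows indexed by $\mathcal S_p$ span all rows, so the new $\mathcal R$ is a frame of $A_{s-1}$. Its rows are independent, and Lemma 10 gives the required size bound.

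When $s=1$, the polynomial $C(x)$ of the output tuple contains a monomial of weight $m_0$. So the entries of $x$ are distinct, and by (1) they form an optimal placement.

### 5.5 Evaluating entries

Let $K=\mathbb F_{2^q}$, and let $\zeta$ assign an element of $K$ to every variable. Each $u_i(e)$ is a product of $h$ matrices with at most $\rho$ rows and columns. Hence each $\Psi_I(x)$ can be evaluated at $\zeta$ with $\tilde O(1)$ field operations.

The next lemma handles the tables $G_j$. By (4), it also handles $A_{s-1}$.

**Lemma 12.** Given $s\ge1$, $m_s$ and $x\in L^\rho$, the values of $G_0(x),\dots,G_{3d}(x)$ at $\zeta$ can be computed in time polynomial in $d$, $b$ and $q$.

*Proof.* If $x$ has a repeated entry, all the values are zero. Otherwise restrict the networks to the tracks used by entries of $x$. At most $2d\rho$ vertices remain, including $k\rho$ sources and $k\rho$ sinks.

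Form a square matrix $E$ whose rows are the non-sink vertices and whose columns are the non-source vertices. Its $(v,v')$ entry is $z_{vv'}$ if $vv'$ is an arc, $1$ if $v=v'$, and $0$ otherwise.

The networks are acyclic. A nonzero term of $\det E$ therefore consists of vertex-disjoint paths from all sources to all sinks, together with the entries $1$ at the unused vertices. Each such path system gives exactly one term. Thus $\det E=C(x)$.

Give an entry $z_\alpha$ the weight $w_s(\alpha)$ and the *bit* $w_{s-1}(\alpha)-2w_s(\alpha)\in\{0,1\}$. Give an entry $1$ weight and bit zero. The Hungarian method computes the least weight $m(x)$ of a nonzero term. It also gives integer row and column potentials, with total $m(x)$, such that each nonzero entry has nonnegative *reduced weight*. The reduced weight of an entry is its weight minus the potentials of its row and column.

Replace every nonzero entry by its value at $\zeta$, multiplied by $X^{\text{reduced weight}}Y^{\text{bit}}$. Compute the determinant over the ring $K[X,Y]/(X^{d+1},Y^{d+1})$ by a division-free polynomial-time algorithm [14].

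For $0\le\xi,\eta\le d$, the coefficient of $X^\xi Y^\eta$ is the value at $\zeta$ of the sum of the monomials $\mu$ of $C(x)$ with
$$w_s(\mu)=m(x)+\xi,\qquad w_{s-1}(\mu)=2w_s(\mu)+\eta.$$
Since $m(x)\ge m_s$, every monomial of $A_s(x)$ is accounted for. The value of $G_j(x)$ is the sum of the coefficients with
$$m(x)+\xi\le m_s+d\quad\text{and}\quad2(m(x)+\xi)+\eta=2m_s+j.\qquad∎$$

We also need to select bases quickly from long lists.

**Lemma 13.** The greedy basis of a list of $N$ vectors in $K^r$ can be found with $O(Nr+r^3)$ field operations and error probability at most $r/|K|$.

*Proof.* Maintain the reduced echelon form of the vectors kept so far, and a uniformly random linear functional that vanishes on them. Scan the list. When the functional is nonzero on a vector, keep that vector, update the echelon form and draw a new functional. There are at most $r$ updates, each costing $O(r^2)$.

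After each draw, an error occurs only if the functional vanishes on the next vector outside the current span. This has probability $1/|K|$. At most $r$ draws are followed by such a vector. ∎

### 5.6 Error probability and running time

Choose $\zeta$ uniformly at random. Run the algorithm of Section 5.4 with every polynomial replaced by its value at $\zeta$, using Lemmas 12 and 13. Stop the run if it exceeds the time bound derived below.

**Error probability.** The exact run over $F$ is deterministic and does not depend on $\zeta$. It selects at most $4b\rho$ bases. All its vectors have length at most
$$R=(3d+1)(d+1)2^{k\rho},$$
and all their entries have degree at most $d$.

For each selected basis, fix a nonzero maximal minor. It has degree at most $dR$. For each phase, also fix the nonzero polynomial $G_j(x)$ found in step 2.

Suppose that none of these polynomials vanishes at $\zeta$. Evaluation cannot increase the rank of a list of polynomial vectors, and the selected vectors remain independent. Hence every prefix of every list keeps its rank, and the greedy bases are unchanged. The outcome of step 2 is also unchanged. So the numerical run follows the exact run unless Lemma 13 errs.

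By the Schwartz–Zippel lemma, a nonzero polynomial of degree $D$ vanishes at $\zeta$ with probability at most $D/|K|$. The total error probability is therefore at most
$$\frac{4b\rho(d+1)R+bd}{|K|}\le\frac{9b\rho dR}{|K|}.$$

Take the least $q$ of the form $2\cdot3^l$ with $2^q\ge27nb\rho dR$. Then the error probability is at most $1/(3n)$, and $q=\tilde O(1)$. For such $q$ the polynomial $X^q+X^{q/2}+1$ is irreducible over $\mathbb F_2$ [15], so it gives an explicit model of $K$.

**Running time.** Every vector entry costs $\tilde O(1)$.

- At $p=1$, a sweep examines $|L|$ vectors of length at most $(3d+1)(d+1)\rho^k$, because $W_1=W_{\rho-1}=\rho^k$. This costs $\tilde O(\rho^kn+R^3)$.
- At each $p\ge2$, it examines at most $R^2$ vectors of length at most $R$. This costs $\tilde O(R^3)$.
- Step 3 handles matrices with at most $R$ rows and columns, at cost $\tilde O(R^3)$.

There are $b=\tilde O(1)$ phases, and $R^3=\tilde O(8^{k\rho})$. The total time is $\tilde O(\rho^kn+8^{k\rho})$. This proves Theorem 5(b), and with it Theorem 1. ∎

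## 6. The lower bound

We prove Theorem 3. Consider CNF formulas in which every clause has at most three literals, on distinct variables, and every variable occurs at most three times.

Under ETH there is an $\varepsilon>0$ such that satisfiability of these formulas cannot be decided in time $2^{\varepsilon m}m^{O(1)}$, where $m$ is the number of clauses. This follows from the sparsification lemma [16] and the linear-size transformation that replaces a variable by copies joined in a cycle of implications [17].

A *conflict* is a pair of occurrences of one variable with opposite signs. Each variable has at most two conflicts. The formula is satisfiable exactly when one can choose an occurrence from every clause without choosing both members of a conflict.

Fix $k\ge3$ and let $g=\max(1,\lfloor k/12\rfloor)$, so that $g\ge k/24$. Split the clauses into $\rho=\lceil m/g\rceil$ groups of at most $g$ clauses each. We may assume $\rho\ge2$.

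**Leaves and middle vertices.** For each group, create one leaf for every conflict-free choice of one occurrence from each of its clauses. If a group has no such choice, the formula is unsatisfiable and we stop.

For each group, create a *group vertex* whose children are the leaves of that group. For each conflict between two different groups, create a *conflict vertex* whose children are the leaves that choose one of its two occurrences. Omit conflict vertices that have no children.

**Colours.** Give all group vertices colour $k$. Colour the conflict vertices from $[k-1]$ so that two vertices of the same colour have no common child. This is possible in both of the following cases.

- If $k<12$, then $g=1$ and each leaf is a single occurrence. It suffices to give the at most two conflicts of each variable different colours.
- If $k\ge12$, each group takes part in at most $6g$ conflicts. Each conflict therefore shares a group with at most $12g-2$ others. Greedy colouring uses at most $12g-1\le k-1$ colours.

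**Roots.** For each colour $i\in[k]$, add a root. Its children are the vertices of colour $i$ and the leaves that have no parent of colour $i$. Each root then reaches every leaf by exactly one path, and the graph is a $k$-multitree. For fixed $k$ it has $O(m)$ vertices and can be built in polynomial time.

**Correctness.** Every root has failure number $\rho$ in every placement. Call a placement *good* if all other vertices have failure number at most one.

A placement is good exactly when $(\nu_\rho,\dots,\nu_2)=(k,0,\dots,0)$, and no placement has a smaller prefix. So an optimal placement is good if and only if some placement is good.

There are $\rho$ groups, so a good placement takes exactly one leaf from each. A placement of that form is good exactly when it does not choose both members of any conflict. Hence a good placement exists if and only if the formula is satisfiable.

Finally, $k\rho\le24m+k$. Put $\gamma=\varepsilon/24$. An algorithm for LSP with running time $2^{\gamma k\rho}n^{O(1)}$ would decide satisfiability in time $2^{\varepsilon m}m^{O(1)}$, a contradiction. ∎

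It remains open whether the single-exponential bound of Theorem 1 can be achieved deterministically.
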